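\documentclass[12pt,oneside]{amsbook}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{section}{chapter}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Embedded trees with transcendental generating functions}
\vskip1cm
{\large ABSTRACT}
\end{center}

For several families of trees with integer labels, the trees with no negative
label are known to have an algebraic generating function. We show that this is
not a general property of embedded trees, even when the labelling rule is
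symmetric and adjacent labels differ by at most one. For the trees of a simple
branching random walk, with any branching polynomial of degree at least two, the
generating function is transcendental. When the weights are rational it is not
D-finite.

\tableofcontents

\chapter{Introduction}

Trees with integer labels that change by at most one along each edge were used
by Cori and Vauquelin \cite{CV} to encode planar maps. Chassaing and Schaeffer
\cite{CS} later used them to study distances in random quadrangulations. They
are now called embedded trees. The basic enumerative problem is to find the
generating function $T_j$ of the trees with root label $j$ and no negative
label.

The $T_j$ satisfy an infinite system of polynomial equations. Bouttier,
Di~Francesco and Guitter \cite{BDG} solved several such systems and found that
the solutions are algebraic. Bousquet-M\'elou \cite{BM} obtained algebraic
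series for naturally embedded binary trees and for two families of plane trees,
even with a second variable that counts the vertices with a given label. Kuba
\cite{Kuba} treated naturally embedded ternary trees.

These results are proved by exhibiting a solution and checking it, and
Bousquet-M\'elou \cite{ICM} lists embedded trees among the cases in which
algebraicity calls for an explanation. For polynomial equations with one
catalytic variable, the explanation is a general algebraicity theorem
\cite{BMJ}. That theorem does not apply to embedded trees, because products such
as $T_j^2$ are not convolutions in $j$. This leaves the question of whether
embedded trees obey a general algebraicity theorem of their own. To our
knowledge, no family of this kind has been proved to have transcendental $T_j$.

\section{The main result}

We answer the question in the negative, using the trees of a walk that at each
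step either moves or branches.

\begin{Def}
Let $P(T)=\sum_m p_mT^m$ be a polynomial of degree at least $2$ with nonnegative
real coefficients and $p_0>0$. A \emph{$P$-tree} is a rooted plane tree with
integer labels in which every vertex is of one of two kinds. A \emph{moving}
vertex has weight $1$ and a single child, whose label differs from its own by
$\pm1$. A \emph{branching} vertex has $m\ge0$ children, all carrying its own
label, and has weight $p_m$.
\end{Def}

The weight of a tree is the product of the weights of its vertices. Let $T_j(t)$
be the generating function of the $P$-trees with root label $j$ and no negative
label, where $t$ counts vertices. Removing the root gives
\begin{equation}\label{system}
T_{-1}=0,\qquad T_j=t\bigl(T_{j-1}+T_{j+1}+P(T_j)\bigr)\quad(j\ge0).
\end{equation}

\begin{Thm}\label{main}
For every $P$ and every $j\ge0$, the series $T_j(t)$ is transcendental over
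$\mathbb C(t)$. If $P$ has rational coefficients, then $T_j(t)$ is not D-finite.
\end{Thm}

\begin{Example}
When $P(T)=1+T^2$, the $P$-trees with a given root label are the ordinary binary
trees. An only child moves one step to its own side, and two siblings keep the
label of their parent. We have
\[
T_j=t(1+T_{j-1}+T_{j+1}+T_j^2),
\]
and $T_0=t+t^2+3t^3+6t^4+19t^5+49t^6+158t^7+\cdots$ is not D-finite. If siblings
move as well, then $T_j^2$ is replaced by $T_{j-1}T_{j+1}$. This is the natural
embedding of \cite{BM}, for which every $T_j$ is algebraic.
\end{Example}

\section{The method}

Near the dominant singularity we read \eqref{system} as an area-preserving map
with a small parameter $\eps$. This map has a polynomial $H$ that is invariant
to any prescribed order. We evaluate $H$ on the sequence $(T_j)$, in two ways,
at a point $\eps$ close to $2\pi\ii/n$. If $T_0$ were algebraic, the value would
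be $O(n^{-K-1})$ for a certain constant $K$. On the other hand, the expansion of
$T_j$ in powers of $e^{-j\eps}$ has a small denominator near its $n$th term, and
this makes the value $n^{-K+o(1)}$.

Several ingredients come from earlier work. The expansion in powers of
$e^{-j\eps}$ is that of \cite{BDG}. The approximate invariant is the modified
Hamiltonian of backward error analysis \cite[Chapter IX]{HLW}. The estimates in
Section \ref{coefficients} are in the spirit of Davie's work on small
denominators \cite{Davie}. For quadratic $P$ the map is the H\'enon map, and the
constant in Lemma \ref{blowup} is, up to normalization, the splitting constant
that Gelfreich and Sauzin \cite{GS} proved to be nonzero. Following an orbit for
$n$ steps with $\eps$ near $2\pi\ii/n$ is an idea from parabolic implosion
\cite{Douady}. We prove all of these ingredients in the form that we need.

\chapter{The system near its singularity}

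\section{The functional equations}

The generating function $T$ of all $P$-trees with a given root label satisfies
$T=t(2T+P(T))$. Let $T_c$ be the positive root of $TP'(T)=P(T)$, and let
$t_c=1/(2+P'(T_c))$. As $t$ increases from $0$ to $t_c$, the sum of the series
$T$ increases from $0$ to $T_c$. Coefficientwise, $T_j$ increases to $T$ as
$j\to\infty$.

Define $\eps$ by
\[
2\cosh\eps=\frac1t-P'(T)=2+\frac{P(T)}T-P'(T).
\]
The right side has derivative $-P''(T_c)\ne0$ at $T_c$. Hence $T$ and $t$ are
holomorphic functions of $\eps^2$ near $0$, and $T_c-T$ and $t_c-t$ are
asymptotic to positive multiples of $\eps^2$ and $\eps^4$. Let
\[
u_j=\frac{P''(T)}{12}\,(T-T_j).
\]
By Taylor's formula, \eqref{system} becomes
\begin{equation}\label{rec}
u_{j+1}+u_{j-1}=2u_j\cosh\eps+Q(u_j),\qquad Q(u)=\sum_{m\ge2}q_m(-u)^m.
\end{equation}
Here $Q$ is a polynomial, $q_2=6$, and the $q_m$ are holomorphic in $\eps^2$ and
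nonnegative for small real $\eps$. So far $u_j(\eps)$ is defined for small
$\eps\ge0$. Theorem \ref{main} will follow from the next theorem, which is
proved in Chapter \ref{proofchapter}.

\begin{Thm}\label{nocont}
There are no $\eps_0,\alpha>0$ such that $u_0$ extends holomorphically to the
slit disc $0<|\eps|<\eps_0$, $|\arg\eps|<\pi$, and satisfies
$u_0(\eps)=u_0(0)+O(|\eps|^\alpha)$ there.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{nocont}]
If $T_j$ is algebraic, then near $t_c$ it is a finite sum of terms
\[
(t_c-t)^a\log^b(t_c-t)\,F(t),\qquad a\in\mathbb Q,\quad b\in\mathbb Z_{\ge0},
\]
with $F$ holomorphic at $t_c$. The same is true if $P$ has rational coefficients
and $T_j$ is D-finite. In that case the coefficients of $T_j$ and their common
denominators grow at most exponentially, so $T_j$ is a $G$-function. By the
theorem of Andr\'e, Chudnovsky and Katz \cite[Section 3]{Andre}, the minimal
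differential equation of a $G$-function has only regular singular points, with
rational exponents.

Since $T_j$ has a finite limit as $t\uparrow t_c$, it follows in both cases that
$T_j$ extends to a slit disc in $\eps$ and equals $T_j(t_c)+O(|\eps|^\alpha)$
there, for some $\alpha>0$.

By \eqref{system}, $T_j$ is a polynomial in $T_0$ and $1/t$. Let $\pi_j$ be its
partial derivative with respect to $T_0$ at the point $(T_0(t_c),1/t_c)$. Then
$\pi_{-1}=0$, $\pi_0=1$, and
\[
\pi_{j+1}-2\pi_j+\pi_{j-1}=\bigl(P'(T_c)-P'(T_j(t_c))\bigr)\pi_j.
\]
The factor on the right is nonnegative, so $\pi_j\ge j+1$. By the implicit
function theorem, $T_0$ has an extension of the same kind as $T_j$. This
contradicts Theorem \ref{nocont}.
\end{proof}

\section{An approximate invariant}

Let $v_j=(u_{j-1}-u_{j+1})/2$ and $a(u)=\cosh\eps-1+Q(u)/(2u)$. Then \eqref{rec}
says that $(u_{j+1},v_{j+1})=f(u_j,v_j)$, where $f(u,v)=(u',v')$ is given by
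\begin{equation}\label{map}
p=v-ua(u),\qquad u'=u-p,\qquad v'=p-u'a(u').
\end{equation}
We give $\eps^2$, $u$ and $v$ the \emph{orders} $2$, $2$ and $3$. The order of a
monomial is the sum of the orders of its factors.

\begin{Lem}\label{invariant}
For every integer $M\ge11$ there is a polynomial in $u$, $v$ and $\eps^2$,
\[
H=v^2-\eps^2u^2-4u^3+(\text{terms of order at least }8),
\]
which vanishes when $u=v=0$ and has the following property. The difference
$R=H\circ f-H$ is a finite sum of monomials of order at least $M$, each
containing $u$ or $v$, with coefficients holomorphic in $\eps$.
\end{Lem}

\begin{proof}
Substitution of $f$ is an automorphism $f^*$ of $\mathbb C[[\eps^2,u,v]]$, and
$f^*-1$ raises the order. Hence $X=\log f^*$ is a well-defined derivation, and
its lowest terms are $-v\,\partial_u-(\eps^2u+6u^2)\,\partial_v$.

The map \eqref{map} is a product of three shears, so $\exp(sX)$ has Jacobian $1$
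for every integer $s$. Its coefficients are polynomials in $s$, so this holds
for all $s$. Thus $X$ has divergence zero, and there is a unique series
$\widetilde H$, vanishing when $u=v=0$, such that
$2X=-\widetilde H_v\,\partial_u+\widetilde H_u\,\partial_v$. We have
$X\widetilde H=0$ and therefore $\widetilde H\circ f=\widetilde H$.

The reflection $v\mapsto-v$ conjugates $f$ to $f^{-1}$, and so $X$ to $-X$. By
uniqueness $\widetilde H$ is even in $v$, so all its terms have even order. Take
for $H$ the sum of its terms of order less than $M$.
\end{proof}

We write $H_j=H(u_j,v_j)$ and $y_j=v_j/u_j$. The notation $A\asymp B$ means that
$A/B$ lies between two positive constants. The letters $c$ and $C$ denote
positive constants that may change from line to line.

\begin{Lem}\label{step}
Suppose that $\rho$ is small and that $\eps=O(\rho)$, $|u_j|\asymp\rho^2$,
$v_j=O(\rho^3)$ and $H_j=O(\rho^8)$. Then
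\begin{align*}
4u_j&=y_j^2-\eps^2+O(\rho^4),\\
u_{j+1}&=u_j(1+O(\rho)),\\
y_{j+1}&=y_j-2u_j+u_jy_j+O(\rho^4).
\end{align*}
\end{Lem}

\begin{proof}
Dividing $H_j$ by $u_j^2$ gives the first formula. Write $u,y$ for $u_j,y_j$,
and let
\[
a=a(u)=\eps^2/2+3u+O(\rho^4),\qquad b=y-a.
\]
By \eqref{map}, $u_{j+1}=u(1-b)$, which gives the second formula, and
$a(u_{j+1})=a-3uy+O(\rho^4)$. Therefore
\[
y_{j+1}=\frac b{1-b}-a(u_{j+1})=y+(y^2-2a)(1+y)+3uy+O(\rho^4).
\]
By the first formula, $y^2-2a=-2u+O(\rho^4)$, and the third follows.
\end{proof}

\section{Real values of the parameter}

\begin{Lem}\label{real}
For small $\eps\ge0$, the sequence $u_j$ decreases to $0$, and uniformly for
$j\ge1$,
\[
u_j=O(j^{-2}),\qquad v_j=O(j^{-3}),\qquad
H_j=O\bigl((j^{-1}+\eps)^{M-3}\bigr).
\]
When $\eps=0$, we have $u_j\sim j^{-2}$ and $y_j=2/j+O(j^{-2})$.
\end{Lem}

\begin{proof}
The first statement holds because $T_j$ increases to $T$. For $0\le d\le T$ we
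have $P(T-d)-P(T)+dP'(T)\asymp d^2$, so $Q(u_j)\asymp u_j^2$. Writing $\Delta$
for the second central difference, we get $\Delta u_j\ge cu_j^2$.

If $A$ is large, then $\bar u_j=A(j+2)^{-2}$ satisfies $\bar u_{-1}\ge u_{-1}$
and $\Delta\bar u_j\le c\bar u_j^2$ for $j\ge0$. At a positive maximum of
$u_j-\bar u_j$ we would have
\[
0\ge\Delta(u_j-\bar u_j)\ge c(u_j^2-\bar u_j^2)>0.
\]
Hence $u_j\le\bar u_j$. Since $u_j$ is convex and decreasing, it follows that
$0\le v_j\le Cj^{-3}$. Moreover $H_j=-\sum_{l\ge j}R(u_l,v_l)$, and the $l$th
term is $O((j^{-1}+\eps)^{M-3}l^{-2})$. This proves the bound on $H_j$.

Now let $\eps=0$. Then also $\Delta u_j\le Cu_j^2$, and the opposite comparison,
with $A$ small, gives $u_j\asymp j^{-2}$. So Lemma \ref{step} applies with
$\rho=1/j$. It gives $y_j\asymp1/j$ and
\[
y_{j+1}=y_j-\tfrac12y_j^2+\tfrac14y_j^3+O(j^{-4}),
\]
that is, $2/y_{j+1}=2/y_j+1+O(j^{-2})$. Thus $2/y_j=j+O(1)$, and
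$u_j\sim y_j^2/4$.
\end{proof}

\chapter{The decaying solutions}

Let $\eps$ be small with $\re\eps>0$, and let $x=e^{-\eps}$. Define
$\psi(z)=\sum_{k\ge1}c_kz^k$ by $c_1=\eps^2$ and
\begin{equation}\label{psi}
\psi(xz)+\psi(z/x)=2\psi(z)\cosh\eps+Q(\psi(z)).
\end{equation}
In terms of coefficients, this says that for $k\ge2$,
\begin{equation}\label{ck}
D_kc_k=[z^k]\,Q(\psi),\qquad
D_k=4\sinh\frac{(k-1)\eps}2\,\sinh\frac{(k+1)\eps}2.
\end{equation}
Locally uniformly in $\eps$, the $D_k$ are bounded away from $0$. So $\psi$
converges near $z=0$ by the method of majorants, and \eqref{psi} extends it to
an entire function of $z$ that is holomorphic in $\eps$.

The curve $z\mapsto(\psi(z),\psi(xz))$ parametrizes the stable manifold of the
fixed point $0$ of \eqref{rec}. By the stable manifold theorem, the solutions of
\eqref{rec} that tend to $0$ are exactly the sequences $\psi(zx^j)$.

\section{Bounds on the coefficients}\label{coefficients}

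Let $n$ be a large integer. From now on
\[
\eps=w/n,\qquad \xi=\re w,
\]
where $w$ lies on the polygonal path with successive vertices
\[
9/10,\qquad 1,\qquad 1+2\pi\ii,\qquad 1/n+2\pi\ii.
\]
All estimates are for $n\to\infty$ and are uniform in $w$. We write
$y_+=\max(y,0)$.

\begin{Lem}\label{low}
For $k\le3n/4$ we have $c_k=k\eps^2\bigl(1+O(k^2/n^2)\bigr)$.
\end{Lem}

\begin{proof}
Let $\gamma_k=c_k/(k\eps^2)$ and $\theta=k|\eps|$. Since
$(k+1)|\eps|\le5<2\pi$, we have $(k^2-1)\eps^2/D_k=1+O(\theta^2)$.

For $2\le m\le\min(k,\deg Q)$, let $\mathbf E_m$ denote the mean over the
compositions $k=i_1+\dots+i_m$ with weights $i_1\cdots i_m$. The total weight is
$\asymp k^{2m-1}$, and for $m=2$ it is exactly $(k^3-k)/6$. So \eqref{ck} reads
\[
\gamma_k=(1+O(\theta^2))\,\mathbf E_2[\gamma_{i_1}\gamma_{i_2}]
+\sum_{m\ge3}O(\theta^2)\,\mathbf E_m[\gamma_{i_1}\cdots\gamma_{i_m}].
\]
The function $\|\gamma\|=1+|\gamma-1|$ is convex, submultiplicative and at least
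$|\gamma|$. Hence
\[
\|\gamma_k\|\le(1+C\theta^2)\max_m\mathbf E_m
\bigl[\|\gamma_{i_1}\|\cdots\|\gamma_{i_m}\|\bigr].
\]

We show by induction on $k$ that $\|\gamma_k\|\le e^{A\theta^2}$ for a large
constant $A$, which proves the lemma. Let $S=1-\sum_l(i_l/k)^2$. Since
$S\ge2i_1i_2/k^2$, we have $\mathbf E_m[1/S]\le C'$ for a constant $C'$. By
Jensen's inequality, applied to a concave function of $1/S$,
\[
\mathbf E_m\bigl[e^{-A\theta^2S}\bigr]
\le\mathbf E_m\Bigl[\frac1{1+A\theta^2S}\Bigr]\le\frac1{1+A\theta^2/C'}.
\]
The induction hypothesis now gives
\[
\|\gamma_k\|\le e^{A\theta^2}\,\frac{1+C\theta^2}{1+A\theta^2/C'},
\]
and it is enough to take $A\ge CC'$.
\end{proof}

\begin{Lem}\label{high}
There are constants $B,K_1\ge1$, depending only on $P$, such that
\begin{equation}\label{polybound}
|c_k|\le\frac Cn\Bigl(\frac n{1+(n-k)_+}\Bigr)^B\qquad(k\le3n/2)
\end{equation}
and
\begin{equation}\label{radius}
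\sum_{k\ge1}|c_k|\,e^{k/n}\,n^{-K_1k/n}\le1.
\end{equation}
\end{Lem}

\begin{proof}
Let $N=\lfloor3n/4\rfloor$ and $\delta_k=1+\dist(k,n\mathbb Z)$. We have
$|\sinh(a+\ii b)|^2=\sinh^2a+\sin^2b$ and $\xi\ge1/n$, so for $k>N$,
\begin{equation}\label{divisor}
|D_k|\ge c\,\delta_k^2/n^2,\qquad |D_k|\ge\sinh^2\bigl(k/(3n^2)\bigr).
\end{equation}

Write $\psi=\psi_1+\psi_2$, where $\psi_1$ consists of the terms with $k\le N$.
Then
\begin{equation}\label{split}
Q(\psi)=Q(\psi_1)+Q'(\psi_1)\psi_2
+\sum_{m\ge2}\frac{Q^{(m)}(\psi_1)}{m!}\,\psi_2^m.
\end{equation}
By Lemma \ref{low}, each $Q^{(m)}(\psi_1)$, $m\ge0$, is a polynomial of degree
$O(n)$, and the sum of the absolute values of its coefficients is $O(1)$. For
$m=0$ and $m=1$, its coefficient of $z^i$ is $O(i/n^2)$.

For a constant $B_0\ge3$ and $k\ge N$, let
\[
W_k=\prod_{N<l\le k}(1+1/\delta_l)^{B_0}.
\]
Since $\delta_{k-l}\le\delta_k+l$, a telescoping product gives
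\[
W_{k-i}/W_k\le(1+i/\delta_k)^{-B_0}\qquad(0\le i\le k-N).
\]
Taking $i=k-N$ shows that $W_k\ge\max(1,n/(4\delta_k))^2$. By \eqref{divisor} we
therefore have, for $k>N$,
\begin{align}
\frac{|[z^k]Q(\psi_1)|}{|D_k|}&\le\frac{CW_k}n,\label{source}\\
\sum_{i=1}^{k-N}\frac{|[z^i]Q'(\psi_1)|}{|D_k|}\,\frac{W_{k-i}}{W_k}
&\le\frac C{\delta_k^2}\sum_{i\ge1}i\Bigl(1+\frac i{\delta_k}\Bigr)^{-B_0}
\le\frac C{B_0-2}.\label{linear}
\end{align}
Fix $B_0$ so that the last quantity is at most $1/4$.

For $N<k\le3n/2$, the last sum in \eqref{split} does not contribute to $c_k$.
Induction then gives $|c_k|\le CW_k/n$. We have
$W_k=(\delta_N/\delta_k)^{B_0}$ for $k\le n$, and $W_k\le n^{2B_0}$ for
$k\le3n/2$. Together with Lemma \ref{low}, this proves \eqref{polybound} with
$B=2B_0$.

Next we show by induction that, for a large constant $\Lambda$,
\[
|c_k|\le G_k:=n^{\Lambda(2k/n-1)}W_k\qquad(k>N).
\]
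By \eqref{source} and \eqref{linear}, each of the first two terms of
\eqref{split} contributes at most $G_k/4$ to $|c_k|$. Since $\delta_l$ has
period $n$, the number $W_k$ is within a factor $n^{O(1)}$ of $W_{N+n}^{k/n}$,
and $1\le W_{N+n}\le n^{2B_0}$. So if $2\le m\le\deg Q$ and
$k_1+\dots+k_m\le k$, with every $k_l>N$, then
\[
G_{k_1}\cdots G_{k_m}\le n^{O(1)-\Lambda}G_k.
\]
There are at most $k^m$ such tuples, and $k^m/|D_k|\le n^{O(1)}$ by the second
bound in \eqref{divisor}. None of the exponents $O(1)$ depends on $\Lambda$. For
large $\Lambda$, the last sum in \eqref{split} thus contributes at most $G_k/4$,
and the induction is complete.

It follows that $|c_k|\le n^{K_0k/n}$ for $k>N$, with a constant $K_0$. Take
$K_1=K_0+2$. The terms of \eqref{radius} with $k>N$ then sum to $o(1)$. Those
with $k\le N$ sum to $O(1/\log^2n)$ by Lemma \ref{low}.
\end{proof}

We now fix
\[
K=3K_1+6,
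\]
and we let $\Gamma_n$ be the part of the path on which $\xi\ge K(\log n)/n$. Let
$\kappa(z)=z/(1-z)^2$.

\begin{Cor}\label{koebe}
For $w\in\Gamma_n$ and $|z|\le e^{-\xi/2}$, we have
$\eps^{-2}\psi(z)=\kappa(z)+o(\xi^{-2})$.
\end{Cor}

\begin{proof}
The errors in Lemma \ref{low}, together with the terms of $\kappa$ with
$k>3n/4$, contribute at most
\[
Cn^{-2}\sum_kk^3e^{-k\xi/2}=O(n^{-2}\xi^{-4})=o(\xi^{-2}).
\]
By \eqref{radius}, the terms of $\eps^{-2}\psi$ with $k>3n/4$ contribute at most
$Cn^{2-3(K/2-K_1)/4}$, which is $o(1)$.
\end{proof}

\section{The first small denominator}

In this section $w$ is the last point of $\Gamma_n$, so that
\[
w=\xi+2\pi\ii,\qquad \xi=K(\log n)/n.
\]

\begin{Def}
Let $F=\sum F_kz^k$ be a series that depends on $n$. Its \emph{profile}
$\widehat F(\theta)$ is the limit of $nF_k/(2\pi)$ as $n\to\infty$ and
$2\pi k/n\to\theta$, when this limit exists.
\end{Def}

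A profile that exists on an interval is continuous there. If the coefficients
involved are $O(1/n)$, then the profile of a product is the convolution
\[
(\widehat F*\widehat G)(\theta)
=\int_0^\theta\widehat F(\sigma)\,\widehat G(\theta-\sigma)\,d\sigma.
\]
In formulas for profiles, the $q_m$ are evaluated at $\eps=0$.

\begin{Lem}\label{profile}
The series $-\psi$ has a profile $g$ on $(0,2\pi)$. It is positive, it satisfies
$g(\theta)=\theta+O(\theta^3)$ near $0$, and
\begin{equation}\label{geq}
4\sin^2(\theta/2)\,g(\theta)=\sum_{m\ge2}q_m\,g^{*m}(\theta).
\end{equation}
\end{Lem}

\begin{proof}
Fix $\theta_1<2\pi$. For $0<\theta\le\theta_1$, consider the limit points of
$-nc_k/(2\pi)$ as $n\to\infty$ and $2\pi k/n\to\theta$. By Lemmas \ref{low} and
\ref{high}, all of them are $\theta+O(\theta^3)$. Let $\omega(\theta)$ be the
diameter of the set of these points. It is upper semicontinuous and is
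$O(\theta^3)$.

We have $-D_k\to4\sin^2(\theta/2)$. Subtract the equations \eqref{ck} for two
sequences of pairs $(n,k)$, and apply Fatou's lemma to the convolution sums.
This gives
\[
4\sin^2(\theta/2)\,\omega(\theta)
\le\int_0^\theta(12\sigma+C\sigma^3)\,\omega(\theta-\sigma)\,d\sigma.
\]
Let $S$ be the supremum of $\omega(\theta)/\theta^3$ on $(0,\theta_0]$. Since
$\int_0^\theta\sigma(\theta-\sigma)^3d\sigma=\theta^5/20$, we get
$S\le(3/5+O(\theta_0^2))S$. So $\omega$ vanishes near $0$, and by Gronwall's
inequality it vanishes on $(0,\theta_1]$.

Thus $g$ exists, and \eqref{geq} is the limit of \eqref{ck}. The same argument,
applied to $|g-\bar g|$, shows that $g$ is real. Finally, $g$ is positive near
$0$, and at a first zero of $g$ the right side of \eqref{geq} would be positive.
\end{proof}

\begin{Lem}\label{blowup}
There is a constant $A>0$ such that $g(2\pi-\eta)\sim A\eta^{-5}$ as
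$\eta\downarrow0$.
\end{Lem}

\begin{proof}
Let $g_1$ be equal to $g$ on $[0,\pi]$ and to $0$ elsewhere, and let
$J=\sum_m mq_mg_1^{*(m-1)}$. On $[0,\pi]$ we have
$J(\sigma)=12\sigma+O(\sigma^3)$ and $J(\sigma)\ge c\sigma$. In each convolution
in \eqref{geq}, at most one argument exceeds $\pi$. So for $0<\eta<\pi$,
\[
4\sin^2(\eta/2)\,g(2\pi-\eta)
=b(\eta)+\int_\eta^\pi J(\sigma-\eta)\,g(2\pi-\sigma)\,d\sigma,
\]
where $b$ is bounded and nonnegative.

Let $Z(\eta)=\int_\eta^\pi(\sigma-\eta)g(2\pi-\sigma)\,d\sigma$. Then $Z$ is
positive and decreasing, and $Z''(\eta)=g(2\pi-\eta)$. The last equation gives
$\eta^2Z''\ge cZ$. After two integrations by parts in the error term, it also
gives
\begin{equation}\label{Zeq}
\frac{\eta^2Z''(\eta)}{Z(\eta)}=12+O(\eta^2)
+O\Bigl(\frac{1+\int_\eta^\pi\sigma Z(\sigma)\,d\sigma}{Z(\eta)}\Bigr).
\end{equation}

Let $\ell=\log(1/\eta)$ and $\nu=d\log Z/d\ell\ge0$. Then
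\[
\frac{d\nu}{d\ell}=\frac{\eta^2Z''}Z-\nu-\nu^2.
\]
Since $\eta^2Z''/Z\ge c$, there is a $\gamma\in(0,1)$ such that $\nu\ge\gamma$
for large $\ell$. For small $\eta$ we therefore have
$1/Z(\eta)=O(\eta^\gamma)$, and $Z(\sigma)/Z(\eta)=O((\eta/\sigma)^\gamma)$ when
$\sigma\ge\eta$. So the error terms in \eqref{Zeq} are $O(\eta^\gamma)$, and
\[
\frac{d\nu}{d\ell}=(3-\nu)(4+\nu)+O(e^{-\gamma\ell}).
\]
As $4+\nu\ge4$, it follows that $\nu=3+O(e^{-\gamma\ell})$. Thus $\eta^3Z(\eta)$
has a positive limit, and the lemma follows from \eqref{Zeq}.
\end{proof}

Let
\[
\chi(z)=\frac{\psi(z/x)-\psi(xz)}2=\sum_kc_k\sinh(k\eps)\,z^k.
\]
Then $f$ maps $(\psi(z),\chi(z))$ to $(\psi(xz),\chi(xz))$. So if we write
\[
H(\psi,\chi)=\sum_{k\ge1}h_kz^k,\qquad R(\psi,\chi)=\sum_{k\ge1}r_kz^k,
\]
then $r_k=(x^k-1)h_k$.

\begin{Lem}\label{defect}
Suppose that $M\ge B+5$. Then
\begin{align}
|r_k|&\le Cn^{-M}k^{M-1}&&(k\le3n/4),\label{r1}\\
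|r_k|&\le\frac Cn\Bigl(1+n^B\Bigl(\frac{(k-n)_+}n\Bigr)^{M-4}\Bigr)
&&(k\le3n/2).\label{r2}
\end{align}
If $k=n+O(\log n)$, then $nr_k/(2\pi)$ tends to $\Theta=7\ii A/6$, which is not
zero.
\end{Lem}

\begin{proof}
Let $k\le3n/4$. For each of $\eps^2$, $\psi$ and $\chi$, the coefficient of
$z^k$ is $O(n^{-m}(k+1)^{m-1})$, where $m$ is $2$, $2$ and $3$ respectively.
Such bounds multiply, so the same bound holds for a monomial of order $m$. This
proves \eqref{r1}.

For $k\le3n/2$, expand $r_k$ into products of coefficients. The products in
which all indices are at most $3n/4$ contribute $O(1/n)$. In any other product,
exactly one factor has an index $l>3n/4$, and the remaining factors have total
order at least $M-3$. Let $d=1+(n-l)_+$, so that $k-l+1\le d+(k-n)_+$. By
\eqref{polybound}, the products with a given $l$ contribute at most
\begin{equation}\label{onel}
\frac C{n^2}\Bigl(\frac{k-l+1}n\Bigr)^{M-4}\Bigl(\frac nd\Bigr)^B
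\le\frac C{n^2}\Bigl(1+n^B\Bigl(\frac{(k-n)_+}n\Bigr)^{M-4}\Bigr).
\end{equation}
Summing over $l$ proves \eqref{r2}.

On $(0,2\pi)$, the profiles of $\psi$ and $\chi$ are $-g(\theta)$ and
$-\ii g(\theta)\sin\theta$, and monomials that contain $\eps^2$ have profile
$0$. Let $\theta=2\pi-\eta$ and $\eta\downarrow0$. By Lemmas \ref{profile} and
\ref{blowup},
\begin{align*}
\widehat{\chi^2}(\theta)&\sim2A\int_0^\infty
\frac{\sigma^2\,d\sigma}{(\eta+\sigma)^4}=\frac{2A}{3\eta},\\
-4\,\widehat{\psi^3}(\theta)&\sim12A\int_0^\infty
\frac{\sigma^3\,d\sigma}{6(\eta+\sigma)^5}=\frac A{2\eta}.
\end{align*}
In a monomial of order at least $8$, the singularity of $\widehat\psi$ is
convolved with a function that is $O(\sigma^5)$, and that of $\widehat\chi$ with
a function that is $O(\sigma^4)$. So the profile of such a monomial is bounded.
The profile of $H(\psi,\chi)$ is therefore asymptotic to $7A/(6\eta)$.
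Multiplying by $e^{-\ii\theta}-1$, we see that the profile of $R(\psi,\chi)$
tends to $\Theta$ as $\theta\uparrow2\pi$.

It remains to exchange the two limits. Fix a small $\eta>0$, and discard the
products that have an index $l>(1-\eta)n$. By \eqref{onel}, this changes $nr_k$
by $O(\eta)+o(1)$ for all $k\le n+O(\log n)$. What remains has a profile that is
continuous at $2\pi$, because it is a sum of convolutions of two or more bounded
functions. Its value at $2\pi$ is thus $\Theta+O(\eta)$. Letting $\eta\to0$
proves the last statement.
\end{proof}

\chapter{The obstruction to analytic continuation}\label{proofchapter}

In this chapter we prove Theorem \ref{nocont}. Suppose that $u_0$ has an
extension of the kind described there. We may assume that $\alpha\le2$. Since
$u_{-1}$ is holomorphic at $0$, the recurrence \eqref{rec} extends every $u_j$
to the slit disc. Three lemmas will locate the extended sequence when
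$w\in\Gamma_n$.

\section{The extended sequence}

\begin{Lem}\label{start}
There is a $\beta\in(0,1/2]$, independent of $M$, such that for
$j_0=\lfloor n^\beta\rfloor$ and $w\in\Gamma_n$,
\[
u_{j_0}\sim j_0^{-2},\qquad y_{j_0}=2/j_0+O(j_0^{-2}),\qquad
H_{j_0}=O\bigl(j_0^{-(M-3)/3}\bigr).
\]
\end{Lem}

\begin{proof}
Let $\eps$ be any point of the slit disc with $|\eps|\le n^{-1/2}$, and let
$d_j=u_j(\eps)-u_j(0)$. Then $d_{-1}$ and $d_0$ are $O(|\eps|^\alpha)$. As long
as $|d_j|\le(j+2)^{-2}$, Lemma \ref{real} and \eqref{rec} give
\[
|d_{j+1}-2d_j+d_{j-1}|\le C(j+2)^{-2}|d_j|+C|\eps|^2.
\]
So $m_j=|d_j|+(j+2)|d_j-d_{j-1}|$ satisfies
\[
m_{j+1}\le\Bigl(1+\frac C{j+2}\Bigr)m_j+C(j+2)|\eps|^2,
\]
and hence $m_j\le C(j+2)^Cn^{-\alpha/2}$. If $\beta$ is small, it follows by
induction that $|d_j|\le j_0^{-6}$ for all $j\le j_0+1$. The first two
statements now follow from Lemma \ref{real}.

It also follows that $H_{j_0}$ is holomorphic and $O(1)$ on the half-disc
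$|\eps|<n^{-1/2}$, $0\le\arg\eps<\pi$. On the positive radius it is
$O(j_0^{3-M})$, by Lemma \ref{real}. For $w\in\Gamma_n$, the point $w/n$ has
modulus $O(1/n)$ and argument in $[0,\pi/2]$. Seen from this point, the positive
radius has harmonic measure at least $1/3$ when $n$ is large. The two-constants
theorem gives the third statement.
\end{proof}

We now fix $M$ so that
\[
M\ge B+5,\qquad \beta(M-3)/3\ge K+1.
\]
In particular $M\ge6K+9$ and $H_{j_0}=O(n^{-K-1})$.

\begin{Lem}\label{track}
For $w\in\Gamma_n$ we have $u_n=\eps^2\kappa(e^{-w})(1+o(1))$, and
\begin{equation}\label{energy}
|H_j|\le Cn^{-K-1}+C(n-j+n\xi)^{1-M}\qquad(j_0\le j\le n).
\end{equation}
\end{Lem}

\begin{proof}
Let
\[
Y(\tau)=\eps\coth\frac{\eps\tau}2,\qquad
s(\tau)=\eps^2\kappa(e^{-\eps\tau}),\qquad
\rho_j=\frac1j+\frac1{n-j+n\xi}.
\]
Then $4s=Y^2-\eps^2$, $Y'=-2s$ and $s'=-sY$. For $j_0\le j\le n$, the distance
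from $\eps j$ to $2\pi\ii\mathbb Z$ is $\asymp1/(n\rho_j)$. So for
$\tau=j+O(1)$ we have $|s(\tau)|\asymp\rho_j^2$ and $Y(\tau)=O(\rho_j)$, and by
Taylor's formula,
\begin{equation}\label{taylor}
Y(\tau+1)=Y(\tau)-2s(\tau)+s(\tau)Y(\tau)+O(\rho_j^4).
\end{equation}
Since $j_0$ and $n\xi$ tend to infinity, $\sum_{j=j_0}^n\rho_j^2=o(1)$.

By Lemma \ref{start}, there is a $\tau_{j_0}$ with $y_{j_0}=Y(\tau_{j_0})$ and
$|\tau_{j_0}-j_0|\le C_0$, for a constant $C_0$. We show by induction that for
$j_0\le j\le n$ there is a $\tau_j$ such that
\[
y_j=Y(\tau_j),\qquad|\tau_j-j|\le C_0+1,\qquad|u_j/s(\tau_j)-1|\le1/2.
\]
Suppose that this holds up to $j$. Then $R(u_l,v_l)=O(\rho_l^M)$ for
$j_0\le l\le j$, and summation gives \eqref{energy} at $j$. In particular
$H_j=O(\rho_j^8)$, because $K\ge9$. By Lemma \ref{step} and \eqref{taylor},
\begin{align*}
u_j&=s(\tau_j)(1+O(\rho_j^2)),\\
u_{j+1}&=s(\tau_j)(1+O(\rho_j)),\\
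y_{j+1}&=Y(\tau_j+1)+O(\rho_j^4).
\end{align*}
Near $\tau_j$ we have $|Y'|\asymp\rho_j^2$ and $Y''=O(\rho_j^3)$. Hence
$y_{j+1}=Y(\tau_{j+1})$ for some $\tau_{j+1}=\tau_j+1+O(\rho_j^2)$. These errors
add up to $o(1)$, so the induction continues. At $j=n$ we obtain
$u_n=s(n)(1+o(1))$.
\end{proof}

\begin{Lem}\label{match}
For every $w\in\Gamma_n$ there is a $\zeta=e^{-w+o(\xi)}$ such that
$u_j=\psi(\zeta x^{j-n})$ for all $j$.
\end{Lem}

\begin{proof}
On $\Gamma_n$ we have $|\kappa(e^{-w})|\asymp\xi^{-2}$. By Corollary
\ref{koebe}, for $|\lambda|\le1/2$,
\[
\frac{\psi(e^{-w-\xi\lambda})}{\eps^2\kappa(e^{-w})}
=\frac{\kappa(e^{-w-\xi\lambda})}{\kappa(e^{-w})}+o(1).
\]
The quotients on the right, together with their limit $(1+\lambda)^{-2}$ as
$\xi\to0$, form a compact family of functions of $\lambda$. Each is univalent,
since $\kappa$ is univalent in the unit disc, and each equals $1$ at
$\lambda=0$. By Lemma \ref{track} and Rouch\'e's theorem, the equation
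$\psi(\zeta)=u_n$ has exactly one solution $\zeta=e^{-w-\xi\lambda}$ with
$|\lambda|\le1/4$. This solution is simple, and $\lambda=o(1)$.

By the implicit function theorem, $\zeta$ continues analytically along
$\Gamma_n$, and so does $\psi(x\zeta)-u_{n+1}$. We show that this difference
vanishes on the real segment $[9/10,1]$. It then vanishes on all of $\Gamma_n$,
and the lemma follows from \eqref{rec} and \eqref{psi}.

Let $w$ be real. The sequence $u_j$ decreases to $0$, so
$u_j=\psi(\zeta'x^{j-n})$ for some $\zeta'>0$. If $\zeta'>e^{-w/2}$, then
$\zeta'x^{j-n}$ lies in $(xe^{-w/2},e^{-w/2}]$ for some $j>n$. Corollary
\ref{koebe} then gives
\[
\eps^{-2}u_j=\kappa(e^{-w/2})+o(1)>\eps^{-2}u_n,
\]
which is impossible. So $\zeta'\le e^{-w/2}$, and the same corollary gives
$\kappa(\zeta')=\kappa(e^{-w})+o(1)$. Hence $\zeta'=e^{-w}+o(1)$, and
$\zeta'=\zeta$ by uniqueness.
\end{proof}

\section{Two evaluations of the invariant}

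\begin{proof}[Proof of Theorem \ref{nocont}]
Take $w=\xi+2\pi\ii$ with $\xi=K(\log n)/n$. Then $\zeta=e^{-\xi(1+o(1))}$, so
\[
|\zeta|^n=n^{-K+o(1)}.
\]
Let $L=\lfloor1/\xi\rfloor$, and consider the average
\[
\overline H=L^{-M}\sum_{1\le l_1,\dots,l_M\le L}H_{n-L-l_1-\dots-l_M}.
\]
All the indices lie between $j_0$ and $n-L$, so \eqref{energy} gives
\begin{equation}\label{upper}
\overline H=O(n^{-K-1}).
\end{equation}

On the other hand, $H_j=\sum_kh_k\zeta^kx^{k(j-n)}$ by Lemma \ref{match}.
Summing the geometric series, we get
\[
\overline H=\sum_{k\ge1}r_k\zeta^kX_k,\qquad
X_k=\frac{x^{-kL}}{x^k-1}\Bigl(\frac{x^{-kL}-1}{L(1-x^k)}\Bigr)^M.
\]
Since $|x^{-kL}|\le e^{k/n}$, we have $|X_k|\le CL^{-M}|1-x^k|^{-M-1}$ for
$k\le3n/2$. We divide the sum into four ranges.

\emph{The range $k\le3n/4$.} Here $|1-x^k|\ge ck/n$. By \eqref{r1}, the $k$th
term is $O(nL^{-M}k^{-2})$. These terms sum to $O(n^{-K-1})$.

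\emph{The range $k>3n/2$.} By \eqref{radius}, $|\psi|$ and $|\chi|$ are at most
$1$ on the circle $|z|=n^{-K_1/n}$. So $|h_k|\le Cn^{K_1k/n}$. The $k$th term is
at most $|h_k\zeta^k|e^{(M+1)k/n}$ in absolute value, and these terms sum to at
most
\[
n^{1+3(K_1-K)/2+o(1)}=n^{-K-2+o(1)}.
\]

In the two remaining ranges, write $k=n+n\xi\sigma$. Then
$|1-x^k|\ge c\xi(1+|\sigma|)$, so
\begin{equation}\label{window}
|X_k|\le C\xi^{-1}(1+|\sigma|)^{-M-1}.
\end{equation}

\emph{The range $3n/4<k<n-L$.} Here $|\sigma|\ge\sqrt n$, and $r_k=O(1/n)$ by
\eqref{r2}. By \eqref{window}, these terms sum to $O(n^{1-(M+1)/2})$, which is
$O(n^{-K-1})$.

\emph{The range $n-L\le k\le3n/2$.} Here $\zeta^{k-n}=O(1)$. Since
$n^B\xi^{M-4}\le1$, the bounds \eqref{r2} and \eqref{window} give
\[
|r_k\zeta^{k-n}X_k|\le\frac C{n\xi}\,(1+|\sigma|)^{-5}.
\]
Suppose that $\sigma$ stays bounded, and let $p=1+2\pi\ii\sigma$. Then
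$x^k=e^{-\xi(p+o(1))}$ and $\zeta^{k-n}\to1$, and $nr_k\to2\pi\Theta$ by Lemma
\ref{defect}. Consecutive values of $\sigma$ differ by $1/(n\xi)$, which tends
to $0$. By dominated convergence, the sum of $r_k\zeta^{k-n}X_k$ over this range
tends to
\[
-2\pi\Theta\cdot\frac1{2\pi\ii}\int_{\re p=1}
e^p\Bigl(\frac{e^p-1}p\Bigr)^M\frac{dp}p=-2\pi\Theta.
\]
The integral is evaluated by moving the contour to the left, where the only pole
is the simple pole at $p=0$.

Adding the four ranges, we obtain
\[
\overline H=-2\pi\Theta\,\zeta^n(1+o(1))+O(n^{-K-1}).
\]
Since $\Theta\ne0$, this gives $|\overline H|=n^{-K+o(1)}$, which contradicts
\eqref{upper}. This proves Theorem \ref{nocont}, and with it Theorem \ref{main}.
\end{proof}

\chapter{Further results}

\section{Vertices with a given label}

For the families in \cite{BM}, the generating function stays algebraic when the
vertices with a given label are counted. For $P$-trees this fails as well.

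\begin{Cor}
Let $\ell\ne0$ be an integer. Let $F_\ell(t,q)$ be the generating function of
all $P$-trees with root label $0$, where $t$ counts vertices and $q$ counts the
vertices labelled $\ell$. Then $F_\ell$ is not algebraic. If $P$ has rational
coefficients, then $F_\ell$ is not D-finite.
\end{Cor}

\begin{proof}
By symmetry we may assume that $\ell<0$. Labels change by at most one along an
edge, so a tree avoids the label $\ell$ exactly when all its labels exceed
$\ell$. Hence $F_\ell(t,0)=T_{-\ell-1}(t)$. Setting $q=0$ preserves both
algebraicity and D-finiteness, so Theorem \ref{main} applies.
\end{proof}

\begin{Remark}
We have not classified the algebraic families of embedded trees. In particular,
Theorem \ref{main} does not cover the families in which every edge carries an
independent increment, such as $T_j=1+t(T_{j-1}+T_{j+1})^2$. The proof that
$\Theta\ne0$ uses the inequalities $q_m\ge0$, which fail for those families.
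Some such hypothesis is needed, since plane trees with independent increments
have algebraic generating functions \cite{BDG,BM}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique, I.
Th\'eor\`emes de puret\'e et de dualit\'e, \emph{Ann. of Math.} 151 (2000),
705--740.

\bibitem{BM} M. Bousquet-M\'elou, Limit laws for embedded trees: applications to
the integrated superBrownian excursion, \emph{Random Structures Algorithms} 29
(2006), 475--523.

\bibitem{ICM} M. Bousquet-M\'elou, Rational and algebraic series in
combinatorial enumeration, \emph{Proceedings of the International Congress of
Mathematicians (Madrid, 2006)}, Vol. III, 789--826.

\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne, Polynomial equations with one
catalytic variable, algebraic series and map enumeration, \emph{J. Combin.
Theory Ser. B} 96 (2006), 623--672.

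\bibitem{BDG} J. Bouttier, P. Di Francesco and E. Guitter, Geodesic distance in
planar graphs, \emph{Nuclear Phys. B} 663 (2003), 535--567.

\bibitem{CS} P. Chassaing and G. Schaeffer, Random planar lattices and
integrated superBrownian excursion, \emph{Probab. Theory Related Fields} 128
(2004), 161--212.

\bibitem{CV} R. Cori and B. Vauquelin, Planar maps are well labeled trees,
\emph{Canad. J. Math.} 33 (1981), 1023--1042.

\bibitem{Davie} A. M. Davie, The critical function for the semistandard map,
\emph{Nonlinearity} 7 (1994), 219--229.

\bibitem{Douady} A. Douady, Does a Julia set depend continuously on the
polynomial?, in \emph{Complex Dynamical Systems}, Proc. Sympos. Appl. Math. 49,
Amer. Math. Soc., 1994, 91--138.

\bibitem{GS} V. Gelfreich and D. Sauzin, Borel summation and splitting of
separatrices for the H\'enon map, \emph{Ann. Inst. Fourier} 51 (2001), 513--567.

\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner, \emph{Geometric Numerical
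Integration}, second edition, Springer, 2006.

\bibitem{Kuba} M. Kuba, A note on naturally embedded ternary trees,
\emph{Electron. J. Combin.} 18 (2011), Paper 142.

\end{thebibliography}

\end{document}
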